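\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cB}{\mathcal B}
\newcommand{\sep}{{\rm sep}}

\begin{document}
\title{Self-avoiding walks in two and three dimensions\\ have few long-range contacts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polymer theory predicts that distant parts of a uniform self-avoiding walk rarely come close to each other. We prove this on $\Z^2$ and $\Z^3$: simultaneously at all scales $T$, the walk makes only $O(\log T)$ contacts of range at least $3T$ per subwalk of diameter $T$. This yields the predicted inequality $\nu(d+\theta_2)\ge2$ for the contact exponent, whenever the exponents exist. It also shows that, for the supercritical walk, the density of long-range contacts tends to zero at the critical point.
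\end{abstract}

\section{Introduction and statement of results}

A \emph{contact} of a walk is a pair of times at which its positions are within a fixed distance. A piece of simple random walk of diameter $T$ in $\Z^d$, for $d=2$ or $3$, has of order $T^{4-d}$ contacts that close a loop of size comparable to $T$. Self-avoidance forbids only exact coincidences, but it is expected to remove nearly all of these contacts as well \cite{BOS,dC,Dup,MuS}. This is one precise sense in which the walk should be dilute. We know of no earlier proof in these dimensions, even of the statement that long-range contacts have density zero.

We show that the power of $T$ drops to at most a logarithm. The proof needs no information on the size of the walk or on the number of walks. The full prediction, a negative power of $T$, is stronger than what we prove; see Section~\ref{sec.concl}.

The results are stated in Sections~\ref{sub.range} and~\ref{sub.parts}, and earlier work is discussed in Section~\ref{sub.rel}. Section~\ref{sec.moves} develops a counting argument for local changes to a walk, and Section~\ref{sec.proofs} deduces the results from it.
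\smallskip

Throughout, $d\in\{2,3\}$ and $R$ is a fixed positive integer. Constants $K,K_0,K_1,\dots$ depend only on $R$, and $K$ may differ between statements. Distance refers to the $\ell^1$ norm $|\cdot|$, while diameters are measured in the $\ell^\infty$ norm.

Let $c_n$ be the number of self-avoiding walks $\omega=(\omega_0,\dots,\omega_n)$ in $\Z^d$ with $\omega_0=0$, and let $W_n$ be chosen uniformly among them. Recall that $c_{m+n}\le c_mc_n$, so that $\mu=\lim c_n^{1/n}$ exists and $c_n\ge\mu^n$; see \cite{MS}. A \emph{contact} of $\omega$ is a pair $i<j$ with $|\omega_i-\omega_j|\le R$. Its \emph{range} is the diameter of the subwalk $\omega[i,j]$.

\subsection{Contacts of long range}\label{sub.range}

For an integer $T\ge R$, let $C_T(\omega)$ be the number of contacts of range at least $3T$. Let $N_T(\omega)$ be the least number of intervals into which $\{0,\dots,n\}$ can be partitioned so that $\omega$ has diameter less than $T$ on each. Thus $N_T$ is the length of the walk seen at resolution $T$, and
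\begin{equation}\label{eq.N}
(n+1)/T^d\le N_T(\omega)\le\lceil (n+1)/T\rceil .
\end{equation}
Here is our main result.

\begin{theorem}\label{thm.main}
There is a constant $K$ such that for all $n\ge1$ and $t\ge0$, with probability at least $1-e^{-t}$,
\[ C_T(W_n)\le K\big(N_T(W_n)\log(2T)+t\big)\quad\mbox{for every integer } T\ge R. \]
\end{theorem}

There is no upper restriction on $T$, so the theorem applies up to the diameter of the whole walk.

Let us translate this into exponents. A subwalk of $m$ steps should have diameter about $m^\nu$. If it lies in the interior of a much longer walk, its ends should form a contact with probability about $m^{-\nu(d+\theta_2)}$, where $\theta_2$ is the contact exponent of des Cloizeaux~\cite{dC}. Summing over $m\ge T^{1/\nu}$ leads to~(\ref{eq.exp}) below, which we take as the definition of the two exponents.

\begin{corollary}\label{cor.exp}
Let $\kappa_T=\limsup_n \E\, C_T(W_n)/n$ and $\rho_T=\limsup_n\E\, N_T(W_n)/n$. Then for every $T\ge R$,
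\[ \kappa_T\le K\rho_T\log(2T)\le K\,\frac{\log(2T)}{T}. \]
In particular, if
\begin{equation}\label{eq.exp}
\rho_T=T^{-1/\nu+o(1)}\quad\mbox{and}\quad \kappa_T=T^{1/\nu-d-\theta_2+o(1)}
\end{equation}
as $T\to\infty$, then $\nu(d+\theta_2)\ge2$.
\end{corollary}

The predicted value of $\nu(d+\theta_2)$ is $43/16$ for $d=2$ and about $2.2$ for $d=3$ \cite{BOS,Dup}. For simple random walk it is $d/2$. For dense polymers one expects $\kappa_T$ to be of order $T^{-3/4}$ when $d=2$ \cite{DS}, and of order $1$ when $d=3$. The first part of the corollary excludes both of these behaviours, with no assumption on exponents.

Since the tail bound in Theorem~\ref{thm.main} is exponential, it also gives information on the approach to the critical point from the dense side.

\begin{corollary}\label{cor.box}
Let $x\ge1/\mu$ and $T\ge R$. For each $L$ choose two points of the box $\{1,\dots,L\}^d$. Let $\Gamma_L$ be a self-avoiding walk between them in the box, sampled with probability proportional to $x^{\rm length}$. Then
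\[ \limsup_{L\to\infty}L^{-d}\,\E\, C_T(\Gamma_L)\le K\Big(\log(\mu x)+\frac{\log(2T)}T\Big). \]
\end{corollary}

Letting $T\to\infty$, we see that the density of contacts of unbounded range is $O(x-1/\mu)$ as $x$ decreases to $1/\mu$.

\subsection{Contacts between pieces of the walk}\label{sub.parts}

Let $\tau=\{t_1,\dots,t_{r-1}\}$, where $0=t_0<t_1<\dots<t_r=n$. These times cut $\omega$ into the $r$ \emph{pieces} $\omega[t_{k-1},t_k]$. A contact $(i,j)$ is \emph{separated} if $i<t_k<j$ for some $k$, and $\sep(\omega,\tau)$ denotes the number of separated contacts.

We call $\tau$ a \emph{folding set} for $\omega$ if there is a coordinate whose values at $\omega_{t_1},\omega_{t_2},\dots$ are alternately maxima and minima (starting with either), where the value at $\omega_{t_k}$ is compared with all of $\omega[t_{k-1},t_{k+1}]$. We shall deduce Theorem~\ref{thm.main} from part~(a) of the next result.

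\begin{theorem}\label{thm.pieces}
There is a constant $K$ such that the following hold for all $n\ge1$ and $t\ge0$.
\begin{description}
\item{(a)} With probability at least $1-e^{-t}$, for every $r$, every folding set $\tau$ for $W_n$ with $r$ pieces satisfies
\[ \sep(W_n,\tau)\le K\big(r\log(6n/r)+t\big). \]
\item{(b)} If $\tau$ is a fixed set of times, giving pieces of lengths $n_1,\dots,n_r$, then with probability at least $1-e^{-t}$
\[ \sep(W_n,\tau)\le K\Big(r+\log\frac{c_{n_1}\cdots c_{n_r}}{c_n}+t\Big). \]
\end{description}
\end{theorem}

For example, by (a) the parts of $W_n$ before and after a highest vertex have $O(\log n)$ contacts with each other in expectation.

Part (b) lets us measure contacts by elapsed time rather than by range. Put
\[ \Delta_m=\max_{0\le l\le m}\log(c_l/\mu^l). \]

\begin{corollary}\label{cor.time}
For $1\le m\le n$,
\[ \E\sum_{(i,j)}\min\{j-i-1,\,m\}\le Kn(1+\Delta_m), \]
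where the sum is over the contacts of $W_n$.
\end{corollary}

It is known that $\Delta_m=O(m^{1/2})$ \cite{HW}, that $\Delta_m=O(m^{2/5}\log m)$ for $d=3$ \cite{K2}, and that $\Delta_m=o(m^{1/3})$ for $d=2$ \cite{Lu}. So the probability that a uniformly chosen vertex of $W_n$ lies within distance $R$ of a vertex more than $m$ steps away tends to zero as $m\to\infty$, uniformly in $n$. Since $R$ is arbitrary, from a typical vertex one sees in the limit only the strand through that vertex.

If $c_n/\mu^n$ grows at most polynomially, as is believed, then the bound in Corollary~\ref{cor.time} is $O(n\log (2m))$. In that case, by (b), the two halves of $W_n$ have $O(\log n)$ contacts with each other in expectation.

\subsection{Related work}\label{sub.rel}

Contact exponents were studied non-rigorously by des Cloizeaux~\cite{dC} and Duplantier~\cite{Dup}. The number of contacts between distant parts of a chain is discussed in \cite{MuS} and \cite{BOS}. In five or more dimensions the lace expansion shows that the walk is diffusive~\cite{HS}. In low dimensions there are rigorous bounds for a contact between the two endpoints~\cite{DGHM}, which is governed by a different exponent.

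The closest earlier argument that we know is due to Hammond~\cite{Ham}. For lengths at which planar polygons are sufficiently numerous, he shows that a typical polygon has few `global join plaquettes', which are special pairs of parallel edges at unit distance. He cuts the polygon at extreme vertices, reflects one part, and inserts three-step detours at some of these plaquettes. We use this device too. Three further ingredients let us treat all contacts at all scales:
\begin{itemize}
\item a charging argument, which finds room for local changes however crowded the walk is;
\item an induction on the displacement across a contact;
\item a decomposition at the extrema of depth $T$, of the kind studied by Neveu and Pitman~\cite{NP} for Brownian motion.
\end{itemize}

Unfolding by reflection goes back to Hammersley and Welsh~\cite{HW}. Making many simultaneous insertions, with little double counting because few copies were present beforehand, is the method of Kesten's pattern theorem~\cite{K1} and of the pendant appearances theorem for random graphs; see \cite[Theorem 1.1(a)]{McD}.

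\section{Local moves and double counting}\label{sec.moves}

The plan is to change the pieces of a walk separately, allowing them to run into each other. A walk with many separated contacts admits many such changes (Lemma~\ref{lem.flags}), and the changes can be located afterwards (Lemma~\ref{lem.undo}). Hence there are few such walks, provided that we can bound the number of resulting objects (Lemma~\ref{lem.count}).

A \emph{chain} is a list $\bP=(P_1,\dots,P_r)$ of self-avoiding walks of positive length, where $P_1$ starts at $0$ and each later piece starts where the previous one ends. The endpoints of the pieces are the \emph{joints}. The \emph{inner} vertices of a piece are those other than its two endpoints. A chain is \emph{proper} if its concatenation is self-avoiding. Thus a proper chain is the same thing as a pair $(\omega,\tau)$, and we write $\sep(\bP)$ accordingly.

For $z\in\Z^d$, let $O_z(\bP)$ be the number of triples $(k,l,x)$ with $k\ne l$ such that $x$ is an inner vertex of $P_k$ and $x+z$ is an inner vertex of $P_l$. Note that $O_{-z}=O_z$. Let $q$ be the number of $z$ with $|z|\le R$. For a proper chain,
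\begin{equation}\label{eq.sep}
O_0(\bP)=0\quad\mbox{and}\quad \sep(\bP)\le q(r+1)+\sum_{|z|\le R}O_z(\bP).
\end{equation}

Let $\bP$ be proper. Let $v,v',u',u$ be the vertices of a unit square, in cyclic order, none of them within distance $1$ of a joint. Suppose that $vv'$ is an edge of $P_k$ and that $u$ is not on $P_k$. We allow two kinds of \emph{move}.
\begin{description}
\item{\emph{Push.}} If $u'$ is not on $P_k$, replace the edge $vv'$ by the path $v,u,u',v'$.
\item{\emph{Flip.}} If $v'u'$ is an edge of $P_k$, replace the path $v,v',u'$ by $v,u,u'$.
\end{description}
In both cases $u$ becomes an inner vertex of the $k$th piece. By \emph{$j$ moves} we always mean moves made simultaneously in $j$ vertex-disjoint squares. The result is a chain with the same joints, which need not be proper.

Fix $z$. A \emph{$z$-flag} of $\bP$ is a quadruple $(v,v',u,y)$ with $y\in\{z,-z\}$ such that, for some $k\neq l$:
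\begin{itemize}
\item $v$ is an inner vertex of $P_k$ and $vv'$ is an edge of $P_k$;
\item $u$ is a neighbour of $v$, with $u-v$ perpendicular to $v'-v$;
\item $u+y$ is an inner vertex of $P_l$.
\end{itemize}
Put $u'=u+v'-v$. The flag is \emph{free} if a move is allowed with these $v,v',u',u$. Not every flag is free, since $u'$ may be occupied by a distant part of $P_k$.

\begin{lemma}\label{lem.flags}
There is a constant $K_1$ such that, for every $z$ and every unit vector $e\in\Z^d$, a proper chain $\bP$ with $r$ pieces has at least
\[ O_{z+e}(\bP)-K_1\big(O_z(\bP)+r\big) \]
free $z$-flags.
\end{lemma}

\begin{proof}
Call a point \emph{exceptional} if it is a joint, or is the point $x$ in a triple counted by $O_z$ or $O_{-z}$. There are at most $2O_z+r+1$ such points.

Let $v$ be an inner vertex of $P_k$, let $y\in\{z,-z\}$ and let $l\ne k$. Write $a(v,y,l)$ for the number of neighbours $u$ of $v$ such that $u+y$ is an inner vertex of $P_l$. When $a(v,y,l)\ge1$ we call $(v,y,l)$ a \emph{site}. Each triple $(k,l,v)$ counted by $O_{z+e}$ gives a different site $(v,z,l)$, so there are at least $O_{z+e}$ sites.

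A site is \emph{clear} if $v$ has distance at least $4$ from every exceptional point. A ball of radius $3$ has at most $63$ points, and each $v$ belongs to at most $12$ sites. So the number $b$ of sites that are not clear satisfies
\[ b\le 12\cdot63\,(2O_z+r+1). \]

Consider a clear site $(v,y,l)$, and put $a=a(v,y,l)$. None of the $a$ neighbours is on $P_k$, since it would then be exceptional. Hence $a\le2d-2\le4$. Each pair consisting of one of these neighbours and one of the two edges of $P_k$ at $v$ gives a flag, unless they point in opposite directions from $v$. At most $\min\{a,2\}$ pairs do so. Thus the site gives at least
\begin{equation}\label{eq.give}
1,\ 2,\ 4,\ 6\quad\mbox{flags when}\quad a=1,\ 2,\ 3,\ 4\quad\mbox{respectively.}
\end{equation}
Different sites give different flags.

Suppose that a flag $(v,v',u,y)$ from a clear site is not free. Its square has no vertex within distance $1$ of a joint, and $u$ is not on $P_k$. So $u'$ must be an inner vertex of $P_k$, and $v'u'$ is not an edge of $P_k$. We charge this flag to the site $(u+y,-y,k)$.

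The points $v+y$ and $u'+y$ are both counted by $a(u+y,-y,k)$, and they lie in perpendicular directions from $u+y$. The site and this unordered pair of points determine the flag: they give $y$, $u$, the set $\{v,u'\}$ and hence $v'$, and then $v$ is the only member of that set joined to $v'$ in $P_k$. So a site is charged at most once for each perpendicular pair among its $a$ directions. There are never more than $12$ such pairs. Also, since $d\le3$, any four directions include two opposite ones. Thus a site receives at most
\begin{equation}\label{eq.take}
0,\ 1,\ 3,\ 5\quad\mbox{charges when}\quad a=1,\ 2,\ 3,\ 4\quad\mbox{respectively.}
\end{equation}

By (\ref{eq.give}) and (\ref{eq.take}), each clear site gives at least one more flag than it receives charges. Hence there are at least $(O_{z+e}-b)-12b$ free flags.
\end{proof}

Now let $|z|<R$. A set of free $z$-flags is \emph{scattered} if their first vertices are at distance more than $R+4$ from each other. Their squares are then disjoint, and the point $u+y$ of one flag does not lie in the square of another. By greedy selection, there is a constant $K_2$ such that any set of $F$ free $z$-flags has a scattered subset of size at least $F/K_2$. We take $K_1$ and $K_2$ to be integers.

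\begin{lemma}\label{lem.undo}
Fix $z$ with $|z|<R$, and let $j\ge1$. Consider the pairs $(\bP,J)$, where $\bP$ is a proper chain with $O_z(\bP)\le j$ and $J$ is a scattered set of $j$ free $z$-flags of $\bP$. Any given chain $\bP'$ results from at most $2^{864j}$ such pairs by making the moves in $J$.
\end{lemma}

\begin{proof}
Suppose that $\bP'$ results from $(\bP,J)$. The moves add at most $2j$ vertices to pieces. Since the squares are disjoint, every point is an inner vertex of at most two pieces of $\bP'$. Each added vertex therefore takes part in at most four triples counted by $O_z(\bP')$: two in the role of $x$ and two in the role of $x+z$. Hence
\[ O_z(\bP')=O_{-z}(\bP')\le O_z(\bP)+8j\le9j. \]

Let $(v,v',u,y)\in J$, with indices $k$ and $l$. In $\bP'$, the point $u$ is an inner vertex of the $k$th piece, and $u+y$ is still an inner vertex of the $l$th piece. So $(k,l,u)$ is counted by $O_y(\bP')$.

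Describe the move by recording $y$, this triple, $v$, $v'$, and whether it was a push or a flip. Given $\bP'$, there are at most $2\cdot9j\cdot6\cdot4\cdot2=864j$ possible descriptions. The set of descriptions actually used determines $J$ and allows us to undo all the moves, so it also determines $\bP$.
\end{proof}

\begin{lemma}\label{lem.count}
There is a constant $K_0$ with the following property. Let $\cB$ be a finite set of proper chains, each with $r$ pieces, and let $Z>0$. Suppose that, for every $j\ge1$, at most $100^jZ$ chains can be obtained from members of $\cB$ by $j$ moves. Then for every real $s\ge r$,
\[ |\{\bP\in\cB:\sep(\bP)>K_0s\}|\le Ze^{-s}. \]
\end{lemma}

\begin{proof}
Put
\[ M=300q\cdot2^{864},\qquad A=2K_1+K_2M,\qquad K_0=2q(1+A^R), \]
and let $j_0=\lceil s\rceil\le2s$. Suppose that $\sep(\bP)>K_0s$. By~(\ref{eq.sep}) there is a vector $w$ with $|w|\le R$ and $O_w(\bP)>A^{|w|}j_0$. Choose one of least norm. It is not zero, so we can write $w=z+e$ with $e$ a unit vector and $|z|=|w|-1$. With $j=A^{|z|}j_0$ we then have
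\begin{equation}\label{eq.jump}
O_z(\bP)\le j\quad\mbox{and}\quad O_{z+e}(\bP)>Aj.
\end{equation}

For each $z$ with $|z|<R$, let $\cB_z$ be the set of chains in $\cB$ that satisfy~(\ref{eq.jump}) for some $e$. Since $r\le j$, Lemma~\ref{lem.flags} shows that each chain in $\cB_z$ has at least $(A-2K_1)j$ free $z$-flags. It therefore has a scattered set of $Mj$ of them, and so at least $\binom{Mj}{j}\ge M^j$ scattered sets of size $j$. By Lemma~\ref{lem.undo},
\[ |\cB_z|\,M^j\le2^{864j}\,100^jZ. \]
Thus $|\cB_z|\le(3q)^{-j}Z\le Ze^{-s}/q$. Summing over $z$ completes the proof.
\end{proof}

\section{Proofs for results on contacts}\label{sec.proofs}

We first prove Theorem~\ref{thm.pieces}, starting with the easier part. We then deduce Theorem~\ref{thm.main} and the three corollaries. We shall use the bound $c_{n+l}\le6^lc_n$.

\begin{proof}[Proof of Theorem~\ref{thm.pieces} (b)]
Let $\cB$ consist of the $c_n$ chains obtained by cutting a walk at the times in $\tau$. After $j$ moves the $k$th piece has length $n_k+2j_k$, where $j_k\ge0$ and $\sum_kj_k\le j$. There are $\binom{j+r}{r}\le2^{j+r}$ such vectors $(j_k)$, and each corresponds to at most $36^jc_{n_1}\cdots c_{n_r}$ chains. So Lemma~\ref{lem.count} applies with $Z=2^rc_{n_1}\cdots c_{n_r}$. Take
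\[ s=r+\log(c_{n_1}\cdots c_{n_r}/c_n)+t. \]
Then $s\ge r$ and $Ze^{-s}\le c_ne^{-t}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.pieces} (a)]
When $r=1$ no contact is separated. Fix $2\le r\le n$, and let $\cB$ be the set of all chains obtained by cutting an $n$-step walk at a folding set with $r$ pieces. We shall encode a modified chain as a single self-avoiding walk, so that we can compare directly with $c_n$.

Let $\bP'$ be obtained from $\bP\in\cB$ by $j$ moves, and note that $j\le n$. Let \emph{height} mean the coordinate in the definition of the folding set, with its sign chosen so that $t_1$ is a maximum. Reflect the even-numbered pieces of both chains in a hyperplane of constant height. After this, the last vertex of $P_k$ is a highest vertex of $P_k$ when $k<r$, and its first vertex is a lowest vertex when $k>1$. Each new vertex of $P'_k$ is adjacent to a vertex of $P_k$, so it passes these levels by at most $1$.

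Translate and join the pieces $P'_1,\dots,P'_r$ in order, inserting three upward steps between each piece and the next. We claim that the resulting walk is self-avoiding.

Let $h_k$ be the height of the last vertex of the $k$th piece. Extend each piece by the inserted vertices adjacent to its ends. The $k$th extended piece has all its heights in $[h_{k-1}+2,\,h_k+1]$, with no lower limit if $k=1$ and no upper limit if $k=r$. These intervals are disjoint. Moreover, an inserted vertex does not lie on the piece that it extends. It is not an old vertex, because of its height; and it is not a new vertex, because no move is made within distance $1$ of a joint. This proves the claim.

The new walk has length between $n$ and $n+2j+3r\le6n$. We can recover $\bP'$ from this walk, the upward direction, and the $r-1$ times at which the inserted segments begin. Hence the number of chains $\bP'$ is at most
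\[ 6\binom{6n}{r-1}\sum_{l=0}^{2j+3r}c_{n+l}\ \le\ 36^jZ,\qquad\mbox{where } Z=12\cdot6^{3r}\Big(\frac{6en}{r}\Big)^rc_n . \]

There is a constant $K_3$ with $\log(Z/c_n)\le K_3\,r\log(6n/r)$. Apply Lemma~\ref{lem.count} with
\[ s=K_3\,r\log(6n/r)+r+t. \]
It shows that, with probability at least $1-e^{-r-t}$, every folding set for $W_n$ with $r$ pieces has at most $K_0s$ separated contacts. Since $\sum_{r\ge2}e^{-r}<1$, a union bound over $r$ gives the result.
\end{proof}

To pass to Theorem~\ref{thm.main} we need small folding sets that separate every contact of long range.

\begin{lemma}\label{lem.fold}
Let $\omega$ be an $n$-step walk, let $T\ge R$, and let $y_i$ be a fixed coordinate of $\omega_i$. There is a folding set with at most $N_T(\omega)$ pieces which separates every contact $(i,j)$ with
\[ \max_{i\le s\le j}y_s-\min_{i\le s\le j}y_s\ge3T. \]
\end{lemma}

\begin{proof}
Consider sequences of times $s_0<\dots<s_r$ for which the differences $y_{s_k}-y_{s_{k-1}}$ alternate in sign and have absolute value at least $T$. Choose one with $r$ as large as possible, and subject to this with $\sum_k|y_{s_k}-y_{s_{k-1}}|$ as large as possible. If $r=0$ there is nothing to separate, so assume that $r\ge1$. The times $s_k$ lie in distinct intervals of any partition as in the definition of $N_T$, so $r<N_T(\omega)$.

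Put $t_0=0$, $t_r=n$ and $t_k=s_k$ for $0<k<r$, and let $I_k=[t_{k-1},t_k]$. Fix $k$. By symmetry we may suppose that $y_{s_k}>y_{s_{k-1}}$.

We first show that on $I_k$ the maximum of $y$ is attained at $s_k$ and the minimum at $s_{k-1}$. Suppose that $s\in I_k$ and $y_s>y_{s_k}$. If $s>s_{k-1}$, then replacing $s_k$ by $s$ increases the sum. If $s<s_{k-1}$, then $k=1$ and we can lengthen the sequence by putting $s$ first. Both are impossible. The minimum is treated in the same way. Since this holds for each $k$, the set $\{t_1,\dots,t_{r-1}\}$ is a folding set.

Next we show that $I_k$ contains no times $p<p'$ with $y_p-y_{p'}\ge T$. Such times would satisfy $y_p\ge y_{s_{k-1}}+T$ and $y_{p'}\le y_{s_k}-T$. If $p<s_{k-1}$ then $k=1$ and we could put $p$ first. If $p'>s_k$ then $k=r$ and we could put $p'$ last. Otherwise we could insert $p$ and $p'$ between $s_{k-1}$ and $s_k$. In each case the sequence would be longer.

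Finally, a contact $(i,j)$ that is not separated has both times in one interval, say $I_k$ as above. For $i\le s\le j$ we then have $y_i-T<y_s<y_j+T$. So $y$ varies by less than $2T+R\le3T$ on $[i,j]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Suppose that the event in Theorem~\ref{thm.pieces}~(a) holds, and let $T\ge R$. Apply Lemma~\ref{lem.fold} to each coordinate. Every contact of range at least $3T$ is separated by one of the $d$ folding sets obtained. The function $r\log(6n/r)$ is increasing for $0<r\le2n$, and $N_T\le2n$. Hence
\[ C_T\le dK\big(N_T\log(6n/N_T)+t\big). \]
By~(\ref{eq.N}) we have $\log(6n/N_T)\le\log(6T^3)\le3\log(2T)$, which gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.exp}]
Integrating the tail bound in Theorem~\ref{thm.main} gives
\[ \E\, C_T(W_n)\le K\big(\log(2T)\,\E\, N_T(W_n)+1\big). \]
Divide by $n$, and note that $\rho_T\le1/T$ by~(\ref{eq.N}). This proves the first statement. Under~(\ref{eq.exp}) it gives $1/\nu-d-\theta_2\le-1/\nu$, which is the second.
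\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.box}]
Let $V=L^d\ge T$. Every walk in the box has fewer than $V$ steps, so $N_T\le2V/T$. By Theorem~\ref{thm.main}, the walks from the given starting point with
\begin{equation}\label{eq.bad}
C_T>K\big(2V\log(2T)/T+t\big)
\end{equation}
have total weight at most
\[ e^{-t}\sum_{n<V}c_nx^n\le Ve^{\Delta_V}(\mu x)^Ve^{-t}. \]
A shortest path between the two points has weight at least $\mu^{-dL}$. So if
\[ t=V\log(\mu x)+\Delta_V+dL\log\mu+2\log V, \]
then $\Gamma_L$ satisfies~(\ref{eq.bad}) with probability at most $1/V$. We always have $C_T\le qV$. Also $\Delta_V=o(V)$ by the definition of $\mu$, so $t=V\log(\mu x)+o(V)$. The result follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.time}]
For each residue $b$ modulo $m$, let $\tau_b$ be the set of times in $\{1,\dots,n-1\}$ congruent to $b$. It gives $r\le3n/m$ pieces, each of length at most $m$. Since $c_n\ge\mu^n$, the logarithm in Theorem~\ref{thm.pieces}~(b) is at most $r\Delta_m$. Hence
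\[ \E\,\sep(W_n,\tau_b)\le4K(n/m)(1+\Delta_m). \]
A contact $(i,j)$ is separated by exactly $\min\{j-i-1,m\}$ of the sets $\tau_b$. Now sum over $b$.
\end{proof}

\section{Concluding remarks}\label{sec.concl}

We have shown that, in two and three dimensions, the number of long-range contacts exceeds the length of the walk at the corresponding resolution by at most a logarithmic factor. Three stronger statements remain unproved.

First, the inequality $\nu(d+\theta_2)\ge2$ should be strict, and the expected number of contacts between the two halves of $W_n$ should stay bounded~\cite{BOS}. Our logarithm is the cost of recording where the walk was unfolded. Removing it would still not give strictness.

Second, we have not shown that the critical walk fails to be space-filling, as asked in~\cite{DKY}, nor that the density of occupied vertices tends to zero as $x$ decreases to $1/\mu$. Our constants grow with $R$, so the results leave room for a walk of positive density whose large pieces are kept apart by gaps that widen with their size.

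Finally, the comparison between (\ref{eq.give}) and (\ref{eq.take}) is the only essential use of the assumption $d\le3$. It would be interesting to prove a version of Lemma~\ref{lem.flags} for $d=4$, perhaps with more kinds of move, since there $\nu(d+\theta_2)$ is predicted to equal $2$.

\end{document}
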